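# A short proof of the flip bounds for edge-labelled pseudo-triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose and Verdonschot proved that O(n²) exchanging flips connect any two edge-labelled pointed pseudo-triangulations with the same labels. They also proved that O(n log c + h log h) flips connect any two edge-labelled pseudo-triangulations when insertions and deletions are allowed. We give short proofs of both bounds. Every bracketing of the points defines a pointed pseudo-triangulation, and one use of associativity costs at most one flip. This reduces the main geometric step to five points, where a counting argument settles it without cases.

## 1. Introduction

Let P be a set of n points in the plane, no three collinear, with h hull vertices and c convex layers. A *pseudo-triangle* is a simple polygon with exactly three convex angles. A *pseudo-triangulation* of P is a subdivision of its convex hull into pseudo-triangles, with vertex set P. A vertex of a plane straight-line graph is *pointed* if its edges lie in an angle smaller than π. A graph is pointed if all its vertices are. We abbreviate "pointed pseudo-triangulation" to *ppt*.

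An *exchanging flip* removes an edge whose removal leaves a face with four convex angles, and inserts the other edge that cuts this face into two pseudo-triangles. An *insertion* or *deletion flip* adds or removes one edge, provided the result is a pseudo-triangulation.

In a *labelled* pseudo-triangulation, the internal (non-hull) edges carry distinct labels from {1, …, 3n−3−2h}. Unused labels are *free*. An exchanging flip passes the label of the old edge to the new one, a deletion frees a label, and an insertion uses any free label. All flips are reversible. We write log x for log₂ max(x, 2).

**Theorem A.** Any two labelled ppts of P with the same set of labels are connected by O(n²) exchanging flips.

**Theorem B.** Any two labelled pseudo-triangulations of P are connected by O(n log c + h log h) flips.

**Previous work.** Both theorems are due to Bose and Verdonschot [5]. To my knowledge theirs is the only proof, and neither bound has been improved. Without labels, the corresponding bounds are O(n log n), by Bereg [2], and O(n log c), by Aichholzer et al. [1]. For points in convex position the labelled diameter is Θ(n log n), by Bose, Lubiw, Pathak and Verdonschot [4]. This gives a worst-case lower bound of Ω(n log n) in both settings.

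**What is new.** The proof is simpler than that of [5] in three places.

1. The main step swaps the labels of two consecutive edges at a hull vertex. In [5] this takes three technical lemmas on geodesics and bitangents, with a case analysis of pseudo-pentagons. Here it takes four rebracketings and the fact that a 2-regular graph on five vertices is a 5-cycle.
2. Theorem A then follows by performing one transposition at a time. No interleaving of "shuffles" and "sweeps" is needed.
3. For Theorem B, one rule does all the sorting: free a batch of labels, then put them in place. It replaces the indexed fans, index shifts, shared indices, degree reduction and four-stage shuffle of [5]. The sorting theorem of [4] is no longer needed either.

I keep from [5] the sweep from the left-shelling to the right-shelling ppt, and the moves at a vertex of degree two. Both are proved again below. The five-flip swap in a convex pentagon appears in [4], and the pattern "move, swap, undo" is used in [6]. The tree of bridges in Section 3 is familiar from dynamic convex hulls [7].

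## 2. Preliminaries

We use three published facts, none of which involves labels. The third is needed only for Theorem B, where [5] uses it in the same way.

- **(F1)** [9, Theorems 2.5 and 2.6] Every plane graph on P extends to a pseudo-triangulation with the same pointed vertices. A pseudo-triangulation with j non-pointed vertices has 2n−3+j edges. Hence a plane graph with j non-pointed vertices has at most 2n−3+j edges, with equality exactly when it is a pseudo-triangulation.
- **(F2)** [8, Lemma 2.2(a)] If an internal edge is removed from a ppt, exactly one other edge can be inserted to give a ppt. This replacement is the exchanging flip.
- **(F3)** [1] Any two unlabelled pseudo-triangulations of P are connected by O(n log c) exchanging, insertion and deletion flips.

Flips are local. If the sides of a convex polygon K are edges of a pseudo-triangulation T, then T restricts to a pseudo-triangulation of P ∩ K, and every flip of the restriction is a flip of T.

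To *swap* two edges is to interchange their labels by exchanging flips. To *trade* an edge is to interchange its label with a prescribed free label, by flips of any kind. In both cases the graph and all other labels must end as they began.

We will use the following **chain rule**. For distinct edges e₀, …, e_d, swap the pairs (e₀,e₁), (e₁,e₂), …, (e_{d−1},e_d), and then repeat all but the last of these swaps in reverse order. The net effect is to swap e₀ and e_d.

**Lemma 1.** Suppose an exchanging flip in a ppt T replaces e by e′, and these edges share an endpoint v. Then T+e′ is a pseudo-triangulation whose only non-pointed vertex is v. In particular, v is not a hull vertex.

*Proof.* The graph T+e′ is plane, since e and e′ do not cross. Each vertex other than v has the same edges as in T or as in T−e+e′, so it is pointed. There are 2n−2 edges, so (F1) gives the claim. ∎

## 3. Bracketings

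Fix a hull vertex o, and let p₁, …, p_m be the other points in angular order around o, where m = n−1. The segments b_i = op_i are the *spokes*. For an interval I of indices, let K(I) be the convex hull of o and the points p_i with i ∈ I. It contains no other point of P. If I and J are disjoint, then K(I) and K(J) meet only in o. When I = {i}, we regard b_i as the only side of K(I).

A *bracketing* τ of the word 1 2 ⋯ m is a full binary tree with these leaves, in this order. We identify each node with its interval of leaves. A *rotation* replaces a subexpression (AB)C by A(BC), or conversely. Define

$$G(\tau)=\text{the set of all sides of the polygons } K(I),\quad I \text{ a node of } \tau .$$

**Lemma 2.** G(τ) is a ppt. A rotation either leaves it unchanged or performs one exchanging flip, on an edge that is not a spoke.

*Proof.* Any two of the polygons are nested or meet only in o, so G(τ) is plane. The polygons having p_i as a vertex are nested, so all edges at p_i lie in the angle of the largest one. Thus p_i is pointed, as is the hull vertex o.

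Let I be a node with children A and B. The boundary of K(I) consists of two spokes and a path with increasing indices. So exactly one side joins a point of A to a point of B. Call it the *bridge* of I. Every other side of K(I) is a side of K(A) or K(B). Hence G(τ) consists of m spokes and m−1 distinct bridges. These are 2n−3 edges, so G(τ) is a ppt by (F1).

A rotation destroys only one node, so the only edge that can disappear is the bridge of that node. Now apply (F2). ∎

### The track

Let L_k = (⋯((1 2) 3) ⋯ k) and R_k = (k (k+1 (⋯ m))). The *stations* are the ppts

$$S_k=G(L_kR_{k+1}),\qquad 1\le k\le m-1 .$$

Let ℓ_i be the bridge at the root of L_i, which joins p_i to an earlier point. Let r_i be the bridge at the root of R_i, which joins p_i to a later point. If p_i is a hull vertex of P, these bridges are hull edges of P. So is the bridge at the root of the whole bracketing. The internal edges of S_k are therefore:

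- the spokes b₂, …, b_{m−1};
- for each interior point p_i, one edge t_i, equal to ℓ_i if i ≤ k and to r_i if i > k.

We call the names b_i and t_i in this list *slots*. If p_k is a hull vertex, then S_{k−1} = S_k. Otherwise S_{k−1} arises from S_k by flipping ℓ_k to r_k. So we can walk along the *track* S₁, …, S_{m−1} with at most one flip per step, and **every label stays in its slot**.

The first lemma about the track is the standard connectivity argument [3, 8].

**Lemma 3.** Ignoring labels, any ppt can be turned into S_{m−1} by O(n²) exchanging flips.

*Proof.* While the hull vertex p_m has an internal edge, flip that edge. By Lemma 1 the new edge avoids p_m, so after fewer than n flips p_m has degree two. By (F1) the remaining edges form a ppt of P−p_m, and we recurse on it until three points remain. The final graph contains the sides of every K([1,j]), so it is S_{m−1}. ∎

**Lemma 4.** Let p_k be an interior point. At S_k, three flips suffice to swap b_k and t_k, or to trade either of them.

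*Proof.* Write b, ℓ, r for b_k, ℓ_k, r_k. Then S_k = U+b+ℓ and S_{k−1} = U+b+r, where U has no edge at p_k by the list above. By Lemma 1, U+b+ℓ+r is a pseudo-triangulation, pointed except at p_k. A vertex of degree two is pointed, so U+ℓ+r is also a ppt by (F1). The flips

$$(b,\ell)\to(b,r)\to(\ell,r)\to(\ell,b)$$

perform the swap; each coordinate follows one label. To trade e ∈ {b, ℓ}, insert r with the free label, delete e, and flip r to e. ∎

**Lemma 5.** Let 2 ≤ k ≤ m−2. At S_k, thirteen flips suffice to swap b_k and b_{k+1}.

*Proof.* Write a, p, q, z for p_{k−1}, p_k, p_{k+1}, p_{k+2}, and also for the corresponding leaves. Put L = L_{k−2} and R = R_{k+3}, omitting either if it is empty. Perform the following rotations, of which there are at most four:

$$
\begin{aligned}
((La)p)\,(q(zR)) &\to (L(ap))\,(q(zR)) \to (L(ap))\,((qz)R)\\
&\to ((L(ap))(qz))\,R \to (L\,((ap)(qz)))\,R .
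\end{aligned}
$$

The graph now restricts to a ppt of the five points Q = {o, a, p, q, z}. Its edges are op, oq and the five edges of

$$F=\{\,oa,\ oz,\ ap,\ qz,\ \text{the bridge of }(ap)(qz)\,\}.$$

Thus F consists of ap, qz and the hull edges of Q. Let X be the set of the other five segments spanned by Q.

No segment spanned by Q crosses an edge of F. This is clear for hull edges, and it holds for ap and qz because the triangles oap and oqz meet only in o. Also, any interior point of Q has degree one in F. So for every s ∈ X, the graph F+s is plane and pointed. It has six edges, including all hull edges. By (F1) and (F2), exactly two segments s′ ∈ X complete it to a ppt F+s+s′ of Q.

This symmetric relation between s and s′ is a 2-regular simple graph on five vertices, hence a 5-cycle. Write the cycle as s₀s₁s₂s₃s₄, with s₀ = op and s₁ = oq. The five flips

$$(s_0,s_1)\to(s_2,s_1)\to(s_2,s_3)\to(s_4,s_3)\to(s_4,s_0)\to(s_1,s_0)$$

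swap op and oq. Finally, undo the rotations. They flip no spoke, and they return every other label to its original edge. ∎

## 4. Proof of Theorem A

By Lemma 3 and reversibility, we may assume that both labelled ppts have the graph S_{m−1}.

Form a tree on the slots: take the path b₂, …, b_{m−1} and attach each t_k to b_k. By Lemmas 4 and 5, the adjacent pairs (b_k, t_k) and (b_k, b_{k+1}) can be swapped at S_k with O(1) flips. Consecutive edges of a path in this tree belong to equal or neighbouring stations.

By the chain rule, any two slots can therefore be swapped with O(n) flips. This includes the walk along the track from S_{m−1} and back. There are fewer than 2n slots, so any permutation of the labels is a product of fewer than 2n such swaps. ∎

## 5. Proof of Theorem B

Call a triangulation of a convex polygon with at most h vertices *balanced* if it is obtained by recursively bisecting the boundary path. Its dual tree has diameter O(log h).

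In a triangulated convex polygon, two diagonals on a common triangle are diagonals of a convex pentagon formed by three triangles. They can be swapped by five flips, as at the end of Lemma 5. The chain rule gives:

> (∗) In a triangulated convex polygon whose dual tree has diameter O(log h), any two diagonals can be swapped with O(log h) flips.

Let f = n−h be the number of interior points. A ppt has 2f+h−3 internal edges, and so leaves exactly f labels free.

By (F3), we can bring both given pseudo-triangulations to any one ppt of our choice with O(n log c) flips. Insertions never lack a free label, since by (F1) no pseudo-triangulation has more than 3n−3−2h internal edges. It remains to find a ppt on which any labelling can be changed into any other with O(n + h log h) flips. If f = 0, a balanced triangulation works by (∗). Assume from now on that f ≥ 1.

**The ppt.** A *run* is a maximal block p_i, …, p_j of consecutive points that are all hull vertices. The convex polygon K([i,j]) contains no interior point of P. For each run of more than four points, cut off the *pocket* conv(p_{i+1}, …, p_{j−1}) along the segment p_{i+1}p_{j−1}, and give the pocket a balanced triangulation.

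What remains is the convex hull of a set P′ that keeps only the first two and last two points of each such run. The set P′ has the same f interior points as P, and at most f+1 runs of at most four points each. Hence |P′| = O(f).

Take the track of P′, and attach the triangulated pockets to every station. The results are ppts of P, because only hull vertices gain edges. We choose the first of them. The cutting segments and the pocket diagonals are additional slots, which we call *pocket slots*. There are at most h of them.

**Claim.** Each slot can be traded at some station. The cost is O(log h) flips for a pocket slot and O(1) flips for any other slot.

*Proof.* Lemma 4 covers the two slots of each interior point. Any other slot can be traded by swapping it with a slot already covered, trading that slot, and swapping back.

A spoke slot of a hull vertex is at most three positions in P′ from the spoke of an interior point. At that point's station, these two spokes can be swapped with O(1) flips, by Lemma 5 and the chain rule.

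A pocket slot of the run p_i, …, p_j is a diagonal of K([i,j]), and so is the spoke op_{i+1}. At every station, this polygon is triangulated by the balanced pocket and three more triangles. So (∗) swaps these two edges with O(log h) flips. ∎

A *pass* walks along the whole track and back, trading at most f slots, each once, at their stations. By the claim, a pass costs

$$O\bigl(f+\min(f,h)\log h\bigr)\ \text{ flips.}$$

**Sorting.** Divide the 2f+h−3 slots into at most 3+h/f groups of size at most f. Treat the groups in turn. Call a label *wanted* if the target labelling puts it in the current group, and make two passes.

1. Trade each slot holding a wanted label for an unwanted free label. One is always available: there are f free labels and at most f wanted labels, and the wanted label being traded is not yet free.
2. All wanted labels are now free. Trade each slot of the group for its target label.

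Earlier groups hold no wanted label, so they are not disturbed. After the last group, every slot has its target label. The number of flips is

$$\Bigl(3+\frac hf\Bigr)\cdot O\bigl(f+\min(f,h)\log h\bigr)=O(f+h+h\log h)=O(n+h\log h).\qquad ∎$$

**Remark.** The same construction refines Theorem A when there are few interior points. In the ppt chosen above, any two slots can be swapped with O(f + log h) exchanging flips, by (∗) and by Section 4 applied to P′. Bereg [2] showed that any two unlabelled ppts are connected by O(n log n) exchanging flips. So the bound in Theorem A can be replaced by O(n(n−h) + n log n).
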